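# Which rings have a Lück dimension?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaš proved that a strongly semihereditary ring with a positive definite involution has a dimension in the sense of Lück. We replace this sufficient condition by a necessary and sufficient one. An arbitrary ring has a faithful function satisfying Lück's axioms if and only if it is right strongly semihereditary and its maximal right ring of quotients is directly finite. In particular, no involution is needed. We classify all such functions and determine the larger class of rings for which the conclusion of Lück's theorem holds. Examples show that the criteria are sharp. Among them is, for each $n\ge2$, an Ore domain $R$ such that $R^n$ is extending and $R^{n+1}$ is not. We also show that Berberian's eighth axiom follows from the first seven.

## 1. Introduction

Rings are unital, modules are right modules unless stated otherwise, and "f.g." means finitely generated. We write $E(M)$ for the injective hull of $M$ and $Z(M)$ for its singular submodule. For $K\le M$, put
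$$\overline K=\bigcap\{\ker f: f\in\operatorname{Hom}_R(M,R),\ f(K)=0\}.$$
The module $M$ is *torsionless* if $\overline 0=0$.

Throughout, $G$ is a Dedekind complete lattice-ordered abelian group, such as $\mathbb R$ or the group $C(X)$ of continuous real functions on a Stonian space. Unbounded subsets of $G^+$ are given the supremum $\infty$.

A **Lück function** on $R$ assigns an element $d(P)\in G^+$ to each f.g. projective module $P$, subject to the following axioms.

* **(L1)** $d$ is invariant under isomorphism and additive on finite direct sums.
* **(L2)** For every $K\le P$, the closure $\overline K$ is a direct summand of $P$, and $d(\overline K)=\sup\{d(P'):P'\le K\text{ f.g. projective}\}$.

It is *faithful* if $d(P)\neq0$ whenever $P\ne0$. Vaš [V3] states (L2) with a torsion-theoretic closure. The two closures coincide as soon as either is a summand of $P$, so the axiom is the same.

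A **dimension** on $R$ assigns an element $d(M)\in G^+\cup\{\infty\}$ to every module $M$. We require that $d(R)\ne\infty$ and that $d$ be

* *additive* on short exact sequences;
* *cofinal*: $d(\bigcup M_i)=\sup d(M_i)$ for directed unions;
* *continuous*: $d(K)=d(\overline K)$ for submodules $K$ of f.g. modules.

It is *faithful* if $d(I)\neq0$ for every nonzero right ideal $I$. Lück's theorem [Lü] extends a Lück function to a dimension satisfying
$$d(M)=\sup\{d(P):P\le M\text{ f.g. projective}\}.\tag{F}$$

A ring is *right strongly semihereditary* if it is right nonsingular and all f.g. nonsingular modules are projective. Equivalently, it is right nonsingular and each $R^n$ is *extending*, meaning that every submodule is essential in a summand. "Strongly semihereditary" means that this holds on both sides.

### Previous results

Lück [Lü] constructed the dimension for finite von Neumann algebras. Vaš extended it to a class of Baer $*$-rings [V1, V2] and then proved the following.

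> **Theorem** [V3, Theorem 6.1]. A strongly semihereditary ring with a positive definite involution has a $C(X)$-valued Lück function.

Her function is faithful. This is the most general existence theorem for Lück functions that I know.

The dimension theory of nonsingular injective modules, which needs no involution, is due to Goodearl and Boyle [GB], building on von Neumann's work. It is the main input to our existence proofs. Real-valued additive cofinal functions have also been studied through Sylvester rank functions [Li], without the continuity axiom above.

### Results

For a right nonsingular ring $R$, write $Q=Q^r_{\max}(R)$, and let $X$ be the Stone space of the Boolean algebra of central idempotents of $Q$. Consider the following condition.

**(U)** $R$ is right nonsingular, $Q$ is directly finite, and $R$ is essential in $Q$ as a *left* $R$-module.

**Theorem A (existence).**

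1. A right nonsingular ring has a faithful dimension if and only if it satisfies (U).
2. An arbitrary ring has a faithful dimension satisfying (F) if and only if it satisfies (U) and every nonzero right ideal contains a nonzero f.g. projective submodule.
3. An arbitrary ring has a faithful Lück function if and only if it is right strongly semihereditary and $Q$ is directly finite.

In each case the function can be taken to be a canonical $C(X)$-valued dimension $\Delta$, restricted to f.g. projectives in case 3.

**Corollary B.**

1. A ring has faithful Lück functions on both sides if and only if it is strongly semihereditary.
2. A left and right nonsingular ring has faithful dimensions on both sides if and only if its maximal left and right rings of quotients coincide.
3. Let $R$ have any involution. Then $R$ has a faithful Lück function if and only if it is strongly semihereditary. If $R$ is nonsingular, it has a faithful dimension if and only if every right ideal with zero left annihilator is essential.

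Part 1 removes the involution from Vaš's theorem and supplies the converse. It covers rings of positive characteristic and rings that are not semiprime, neither of which can have a positive definite involution. Part 2 requires no homological hypothesis.

Assume (U). We shall identify $K_0(Q)$ with an ordered subgroup $\Gamma$ of $C(X)$ that contains $\Delta(M)$ for every f.g. module $M$. Call an order-preserving homomorphism $\tau:\Gamma\to G$ *normal* if $\tau(g)=\sup\tau(g_i)$ whenever $g\in\Gamma^+$ is the supremum in $C(X)$ of an upward directed family $g_i\in\Gamma^+$.

**Theorem C (classification).**

1. Suppose $R$ satisfies (U). The formula
$$d_\tau(M)=\sup\{\tau(\Delta(M_0)):M_0\le M\text{ f.g.}\}$$
gives a bijection from normal homomorphisms $\Gamma\to G$ onto $G$-valued dimensions. Moreover, $\Delta$ is the only $C(X)$-valued dimension with $d(R\cap eQ)=e$ for all central idempotents $e\in Q$.
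2. Let $d$ be any Lück function on any ring $R$. Then $R=R_0\times R_1$, where $d$ vanishes over $R_0$ and is faithful over $R_1$. Over $R_1$ it is the restriction of some $d_\tau$.

In particular, $\Delta$ equals Vaš's dimension under her hypotheses.

**Theorem D (sharpness).**

1. There is a right strongly semihereditary algebra, all of whose matrix rings are directly finite, on which every Lück function and every dimension is zero.
2. There is a ring with a faithful Lück function on right modules and no faithful dimension on left modules.
3. For every field $k$ and every $n\ge2$, there is a $k$-algebra $R$ that is a left and right Ore domain and has the following properties. Every $n$-generated nonsingular left or right module is projective, but some $(n+1)$-generated right ideal is not projective.

Part 2 follows from an example of Kambara.

The rings in part 3 have a faithful dimension satisfying (F), and (L2) holds for $P=R^n$. Nevertheless they have no Lück function. Thus no bounded matrix size suffices in Theorem A(3). They also show that $R^n$ can be extending while $R^{n+1}$ is not. In contrast, $n=2$ suffices for commutative domains [KM] and for semihereditary rings [DHSW, §12]. Domains with $R^2$ extending are characterized in [BJK]. I know of no earlier example separating $n=2$ from $n=3$.

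Finally, we answer the question that closes [V2] and [V3], which goes back to [Be, §57]. The axioms are numbered as in [V3, §6].

**Theorem E.** A Baer $*$-ring $R$ satisfying (A1)–(A7) satisfies (A8). That is, every $M_n(R)$ satisfies the parallelogram law for $*$-equivalence.

This last proof is short and close to work of Handelman [H] and Ara [A]; see §8.

## 2. Preliminaries

We use the following standard facts about a right nonsingular ring $R$ [G1, Chapters 1–2].

* $Q$ is regular and right self-injective, and $Q_R=E(R_R)$. Every $R$-linear map $Q^m\to Q^n$ is $Q$-linear. Hence the $R$-summands of the modules $Q^n$ are exactly the f.g. projective $Q$-modules.
* $M/Z(M)$ is nonsingular. A submodule $N$ of a nonsingular module $M$ is essential if and only if $M/N$ is singular.
* Every nonzero nonsingular module contains a copy of a nonzero right ideal.
* The injective hull of a f.g. nonsingular module is isomorphic to a summand of some $Q^n$.

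Now let $Q$ be a directly finite, regular, right self-injective ring. Its central idempotents form a complete Boolean algebra. We identify them with the clopen subsets of $X$ and with their characteristic functions.

The f.g. projective $Q$-modules are injective and cancel from direct sums. They also satisfy *general comparability*: for any $P,P'$ there is a central idempotent $e$ with $Pe\lesssim P'e$ and $P'(1-e)\lesssim P(1-e)$, where $\lesssim$ means "embeds in". See [G2, Chapters 4 and 9].

The next proposition is part of the theory in [GB] and [G2, Chapter 11]. We prove the form we need.

**Proposition 2.1.** There is an isomorphism-invariant additive function $\delta$ from f.g. projective $Q$-modules to $C(X)^+$ with these properties:

(a) $\delta(Q)=1$, and $\delta(Pe)=e\,\delta(P)$ for central idempotents $e$.

(b) $\delta(P)\le\delta(P')$ if and only if $P\lesssim P'$.

(c) If $\bigoplus_{i\in I}P_i$ is essential in $P$, then $\delta(P)=\sup_{F\subseteq I\text{ finite}}\sum_{i\in F}\delta(P_i)$.

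*Proof.* For $x\in X$, write $P\le_xP'$ if $Pe\lesssim P'e$ for some central idempotent $e$ with $e(x)=1$. By comparability and cancellation, this induces a translation-invariant total preorder on $K_0(Q)$. The class $[Q]$ is a strictly positive order unit. By Hölder's theorem there is an order-preserving homomorphism to $\mathbb R$ taking $[Q]$ to $1$. Let $\delta(P)(x)$ be its value at $[P]$. Additivity and (a) are immediate.

If $\delta(P)(x)<\delta(P')(x)$, then $P\le_xP'$, so $\delta(P)\le\delta(P')$ near $x$. Comparing $P^n$ with $Q^m$ shows that $\delta(P)$ is continuous. Compactness also shows that $P\lesssim P'$ if $\delta(P)<\delta(P')$ at every point.

Suppose $\delta(P)=0$. Using the last observation repeatedly, we split off infinitely many independent copies of $P$ from $Q$. The hull $H\le Q$ of their sum satisfies $H\cong H\oplus P$, so $P=0$.

Now suppose $\delta(P)\le\delta(P')$, and choose $e$ by comparability. A complement of the copy of $P'(1-e)$ in $P(1-e)$ has $\delta=0$, so it vanishes. Thus $P\lesssim P'$. The converse follows from additivity, and (b) is proved.

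We prove (c) by induction on the cardinal $|I|$. The finite case is clear. Let $g\le\delta(P)$ be the supremum in (c), and suppose $g\ne\delta(P)$. Choose $\varepsilon>0$ and a nonempty clopen set $e$ on which $g+\varepsilon\le\delta(P)$.

The function $g-\varepsilon e$ is not an upper bound of the finite sums. After shrinking $e$, we may therefore assume that $\sum_{i\in F}\delta(P_i)>g-\varepsilon$ on $e$, for some finite $F$. Then $\delta(P_j)<\varepsilon$ on $e$ for each $j\notin F$.

Some $C=P_je$ with $j\notin F$ is nonzero. Otherwise $Pe=\bigoplus_{i\in F}P_ie$, which would give $\delta(P)\le g$ on $e$. Write $P=C\oplus P'$. Then $g\le\delta(P')$ on all of $X$.

Identify $I$ with an initial ordinal. We embed $\bigoplus P_i$ in $P'$ recursively. Suppose $\bigoplus_{i<\alpha}P_i$ has been embedded, with hull $H\le P'$. The induction hypothesis gives
$$\delta(H)+\delta(P_\alpha)\le g\le\delta(P').$$
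By (b), $P_\alpha$ embeds in a complement of $H$. The resulting embedding of $\bigoplus P_i$ extends to an embedding $P\to P'$. Hence $\delta(C)=0$, a contradiction. ∎

By (b), $\delta$ identifies $K_0(Q)$ with a subgroup $\Gamma\le C(X)$, and $\Gamma^+=\Gamma\cap C(X)^+$ is the set of values of $\delta$.

## 3. Dimensions over nonsingular rings

In this section $R$ is right nonsingular, except in the proof of Theorem A(2). Put $\widehat M=E(M/Z(M))$. If $N\le M$ and $M/N$ is singular, then $N/Z(N)$ is essential in $M/Z(M)$, so $\widehat N\cong\widehat M$.

The first lemma is due to Cateforis [Ca].

**Lemma 3.1.** All f.g. nonsingular modules are torsionless if and only if ${}_RR$ is essential in ${}_RQ$.

*Proof.* Suppose they are torsionless, and let $0\neq q\in Q$. Choose $f:R+qR\to R$ with $f(q)\ne0$. The map $f$ agrees with left multiplication by $f(1)$ on the essential submodule $R$, and hence everywhere. Thus $0\ne f(1)q\in R$.

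Conversely, suppose ${}_RR$ is essential in ${}_RQ$. Then ${}_RQ$ is nonsingular. Indeed, if $qQ=eQ\ne0$ with $e$ idempotent, the left annihilator of $q$ in $R$ meets the nonzero left ideal $R\cap Qe$ trivially.

Embed a f.g. nonsingular module $M$ in $Q^n$. The left ideal $L=\{a\in R:aM\subseteq R^n\}$ is a finite intersection of essential left ideals, so it is essential. The functionals $(m_1,\dots,m_n)\mapsto am_j$, for $a\in L$, therefore separate the points of $M$. ∎

**Proposition 3.2.** Assume (U). Let $\rho$ be an isomorphism-invariant additive $G^+$-valued function on f.g. projective $Q$-modules that satisfies 2.1(c). Then
$$d(M)=\sup\{\rho(P):P\text{ a f.g. projective }Q\text{-module with }P_R\lesssim\widehat M\}$$
is a dimension on $R$. If $\widehat M$ is a f.g. projective $Q$-module, in particular if $M$ is f.g., then $d(M)=\rho(\widehat M)$.

*Proof.* The last assertion is clear, as is monotonicity of $d$ on submodules.

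*Cofinality.* It suffices to show that $d(M)\le\sup d(M_0)$, where $M_0$ ranges over the f.g. submodules of $M$. Let $P\le\widehat M$ be as in the definition. Choose a maximal independent family of nonzero cyclic submodules $C_i$ of $P\cap(M/Z(M))$.

The sum of the $C_i$ is essential in $P$. Their hulls $P_i\le P$ are therefore independent $Q$-summands with essential sum. By 2.1(c),
$$\rho(P)=\sup_{F\text{ finite}} d\Big(\bigoplus_{i\in F}C_i\Big).$$
Each of these finite sums is $M_0/Z(M_0)$ for some f.g. $M_0\le M$. This proves cofinality.

*Additivity.* The function $d$ is additive on direct sums of two f.g. modules. By cofinality it is additive on direct sums of any two modules. Given $K\le M$, choose $C$ with $K\oplus C$ essential in $M$. The embeddings $K\oplus C\to M$ and $C\to M/K$ have singular cokernels. Therefore
$$d(M)=d(K)+d(C)=d(K)+d(M/K).$$

*Continuity.* Let $M$ be f.g. and put $K'/K=Z(M/K)$. By Lemma 3.1, $M/K'$ is torsionless, so $\overline K\subseteq K'$. Thus $\overline K/K$ is singular, and $d(\overline K)=d(K)$. ∎

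We define $\Delta$ to be the dimension obtained from $\rho=\delta$. It is faithful by 2.1(b).

**Lemma 3.3.** Every dimension $d$ on $R$ vanishes on singular modules and satisfies $d(M)=d(\widehat M)$.

*Proof.* A f.g. singular module $M$ has no nonzero map to $R$. Hence $\overline0=M$, and $d(M)=0$. Cofinality extends this to all singular modules. Additivity gives the second assertion. ∎

**Proof of Theorem A(1).** If (U) holds, take $\Delta$.

Conversely, let $d$ be a faithful dimension. It is nonzero on every nonzero nonsingular module, because such a module contains a copy of a nonzero right ideal. By Lemma 3.3, $d(Q)=d(R)\neq\infty$. So $Q\cong Q\oplus C$ forces $d(C)=0$, and hence $C=0$. Thus $Q$ is directly finite.

In a f.g. nonsingular module, continuity gives $d(\overline0)=0$, so $\overline0=0$. Lemma 3.1 now gives (U). ∎

**Proof of Theorem A(2).** Faithfulness and (F) force every nonzero right ideal to contain a nonzero f.g. projective submodule. A nonzero f.g. projective module is never singular: if $R^n/K$ is singular, then $K$ is essential and cannot be a proper summand. Hence $Z(R_R)=0$, and part 1 gives (U).

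Conversely, assume the stated conditions. Given $M$, choose $C$ with $Z(M)\oplus C$ essential in $M$. Every nonzero submodule of the nonsingular module $C$ contains a nonzero f.g. projective submodule. So $C$ contains an essential direct sum $\bigoplus P_i$ of f.g. projectives. Then $\Delta(M)=\Delta(\bigoplus P_i)$, and cofinality gives (F). ∎

## 4. Lück functions over arbitrary rings

**Lemma 4.1.** Let $d$ be a Lück function on a ring $R$. Then $R$ is right semihereditary, and $d$ is monotone under embeddings. Moreover, $R=R_0\times R_1$ with $d$ zero over $R_0$ and faithful over $R_1$.

*Proof.* A f.g. submodule of a free module has the form $R^n/K$ with $K=\overline K$. It is projective by (L2). So $R$ is right semihereditary, and in particular right nonsingular. If $P\le P'$ are f.g. projective, then (L1) and (L2) give $d(P)\le d(\overline P)\le d(P')$.

Let $I=\{r\in R:d(rR)=0\}$. Every epimorphism onto a f.g. right ideal splits. It follows that $I$ is a two-sided ideal and that $d$ vanishes on the f.g. right ideals inside it. By (L2), $\overline I$ is a summand with $d(\overline I)=0$. Hence $I=\overline I=eR$ for an idempotent $e$, and $(1-e)Re=0$.

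If $x\in eR(1-e)$, then $xR$ is a projective image of $(1-e)R$. It is therefore isomorphic to a right ideal inside $(1-e)R$. That right ideal has $d=0$, so it lies in $I\cap(1-e)R=0$. Thus $x=0$, and $e$ is central.

Put $R_0=eR$ and $R_1=(1-e)R$. Clearly $d$ vanishes over $R_0$. Every nonzero f.g. projective $R_1$-module has a summand isomorphic to a nonzero right ideal of $R_1$. So $d$ is faithful over $R_1$. ∎

**Proof of Theorem A(3).** Let $d$ be a faithful Lück function, and suppose $R^n/K$ is nonsingular. Let $C\le\overline K$ be cyclic with $C\cap K=0$. For every f.g. $P\le K$,
$$d(P)+d(C)\le d(\overline K).$$
Taking the supremum over $P$ gives $d(C)=0$, so $C=0$. Hence $K$ is essential in $\overline K$. Since $R^n/K$ is nonsingular, $K=\overline K$, which is a summand. Thus $R$ is right strongly semihereditary.

Suppose that $Q\cong Q\oplus C$ for a nonzero right ideal $C$ of $Q$. Choose $0\ne c\in C\cap R$. Then $Q_R$ contains a copy $P$ of the projective module $R\oplus cR$. The submodule $P\cap R$ is essential in $P$. Since $R$ is nonsingular, its closure in $P$ is $P$. By (L2) and monotonicity,
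$$d(R)+d(cR)=d(P)\le d(R).$$
This contradicts faithfulness, so $Q$ is directly finite.

Conversely, let $R$ be right strongly semihereditary with $Q$ directly finite. Lemma 3.1 gives (U). Let $K\le P$ with $P$ f.g. projective. Then $P/\overline K$ is torsionless, hence nonsingular, hence projective. So $\overline K$ is a summand. All f.g. submodules of $K$ are projective, so continuity and cofinality of $\Delta$ give (L2). Faithfulness and (L1) are clear. ∎

**Proof of Corollary B.** We use two theorems of Utumi.

* For a left and right nonsingular ring, the two maximal rings of quotients coincide if and only if every nonessential one-sided ideal has a nonzero annihilator on the opposite side [U].
* A left and right self-injective regular ring is directly finite [G2, Theorem 9.29].

If the two quotient rings coincide, the second theorem shows that (U) holds on both sides. Conversely, let $d$ be a faithful dimension and $I$ a right ideal with zero left annihilator. Then $\overline I=R$, so $d(R/I)=0$. No nonzero right ideal embeds in $R/I$, so $I$ is essential. Together with its left-hand version and the first theorem, this proves part 2.

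In a strongly semihereditary ring, a nonessential one-sided ideal lies in a proper summand, so it has a nonzero annihilator on the opposite side. Hence $Q$ is directly finite, and part 1 follows from Theorem A(3).

An involution interchanges the left and right conditions. This gives part 3. ∎

## 5. Proof of Theorem C

Assume (U). Call an ideal $\mathcal E$ of the Boolean algebra of central idempotents of $Q$ *dense* if every nonzero central idempotent dominates a nonzero member of $\mathcal E$.

The annihilator of a dense $\mathcal E$ in the semiprime Baer ring $Q$ is generated by a central idempotent, so it is zero. Hence $\bigcup_{e\in\mathcal E}Pe$ is an essential $Q$-submodule of any f.g. projective $Q$-module $P$. It is also essential over $R$, because its $R$-injective hull in $P$ is a $Q$-summand.

**Lemma 5.1.** Let $\tau:\Gamma\to G$ be an order-preserving homomorphism. Suppose that $\tau(g)=\sup_{e\in\mathcal E}\tau(ge)$ for all $g\in\Gamma^+$ and all dense $\mathcal E$. Then $\tau$ is normal.

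*Proof.* Let $g_i\uparrow g$ as in the definition of normality, and put $h=\sup\tau(g_i)\le\tau(g)$. Fix $n\geq1$. The central idempotents $e$ with $ge\le g_i+1/n$ for some $i$ form an ideal $\mathcal E$. It is dense, because $g-f/n$ is not an upper bound of the $g_i$ for any nonzero central idempotent $f$.

For $e\in\mathcal E$ we have $n\tau(ge)\le nh+\tau(1)$. Therefore $n(\tau(g)-h)\le\tau(1)$ for every $n$. Since $G$ is archimedean, $\tau(g)=h$. ∎

*Part 1.* If $\tau$ is normal, Proposition 3.2 applies to $\rho=\tau\delta$ and produces the dimension $d_\tau$. Its values on f.g. projective $Q$-modules determine $\tau$.

Conversely, let $d$ be a dimension. By Lemma 3.3 it is finite on f.g. projective $Q$-modules. It therefore defines an order-preserving homomorphism $\tau$ on $K_0(Q)=\Gamma$. Lemma 3.3 and cofinality give $d=d_\tau$. They also give $d(P)=\sup_{e\in\mathcal E}d(Pe)$ for dense $\mathcal E$. So $\tau$ is normal by Lemma 5.1.

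We have $\Delta(R\cap eQ)=\delta(eQ)=e$. Suppose that a $C(X)$-valued dimension $d_\tau$ has the same normalization. Then $\tau$ fixes all continuous integer-valued functions. For $g\in\Gamma$ and $n\ge1$, choose such a function $s$ with $s\le ng\le s+2$. Applying $\tau$ gives $|\tau(g)-g|\le2/n$. Hence $\tau(g)=g$.

*Part 2.* By Lemma 4.1 we may assume that $d$ is faithful. Then $R$ is right strongly semihereditary and satisfies (U). By (L2) and monotonicity, $d(P)=d(P')$ whenever $P\le P'$ is an essential inclusion of f.g. projectives.

Suppose f.g. projectives $P$ and $P'$ have isomorphic hulls, and identify these hulls. Then $P+P'$ is f.g. nonsingular, hence projective, so $d(P)=d(P+P')=d(P')$. Also, every summand $H$ of $Q^n$ is the hull of the summand $H\cap R^n$ of $R^n$. It follows that $d=\tau\Delta$ for an order-preserving homomorphism $\tau:\Gamma\to G$.

For dense $\mathcal E$, apply (L2) to the essential submodule $\bigcup_{e\in\mathcal E}(P\cap\widehat Pe)$ of $P$. Each $P\cap\widehat Pe$ is a summand of $P$ with hull $\widehat Pe$. This gives the hypothesis of Lemma 5.1, so $\tau$ is normal. ∎

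## 6. Proof of Theorem D(1) and D(2)

*Part 1.* Let $V$ be a vector space over a field, with basis $v_1,v_2,\dots$. Put $V_j=\langle v_1,\dots,v_j\rangle$ and
$$Q=\operatorname{End}(V),\qquad T=\{t\in Q:tV_j\subseteq V_j\text{ for all }j\}.$$
The algebra $T$ embeds in $\prod_j\operatorname{End}(V_j)$, so all its matrix rings are directly finite.

Given $0\ne q\in Q$, choose $i\le j$ with $0\neq qv_i\in V_j$. The matrix unit $e_{ij}$ lies in $T$, and $0\ne qe_{ij}\in T$. Thus $T_T$ is essential in the regular right self-injective ring $Q$. It follows that $T$ is right nonsingular and $Q=Q^r_{\max}(T)$.

Suppose $T^n/K$ is nonsingular. Then $K=T^n\cap fQ^n$ for an idempotent $f\in M_n(Q)=\operatorname{End}(V^n)$. Put $W=f(V^n)$. Choose subspaces $C_1\subseteq C_2\subseteq\cdots$ successively, so that
$$V_j^n=(W\cap V_j^n)\oplus C_j.$$
The projection $e$ onto $W$ along $\bigcup C_j$ preserves each $V_j^n$, so $e\in M_n(T)$. Since $eQ^n=fQ^n$, we get $K=eT^n$. Hence $T$ is right strongly semihereditary.

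However, $Q\cong Q^2$ as right modules. By Lemma 3.3, any dimension satisfies $d(T)=d(Q)=2d(Q)$, so it is zero. The centre of $T$ consists of scalars. Lemma 4.1 and Theorem A(3) therefore show that every Lück function is zero. ∎

*Part 2.* Kambara constructed a directly finite, regular, right self-injective ring that is not left self-injective; see the introduction of [K]. It is right strongly semihereditary [G2, Theorem 9.2] and is its own maximal right ring of quotients. By Theorem A(3), it has a faithful Lück function on right modules. A faithful dimension on left modules would make it left self-injective, by Corollary B(2). ∎

## 7. Proof of Theorem D(3)

Fix a field $k$ and an integer $n\ge2$, and put $m=n+1$. All algebras and homomorphisms in this section are over $k$. Let
$$S=k\langle x_1,\dots,x_m,y_1,\dots,y_m\rangle\big/(x_1y_1+\dots+x_my_m).$$
Grade $S$ by giving each generator degree one, and let $S_+$ be its ideal of elements with zero constant term.

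We will adjoin $n\times n$ idempotent matrices to $S$ inside a growing division ring, while keeping a retraction onto $S$. The retraction will show that the $m$-term relation never splits.

The ring $S$ and the reduction argument in Lemma 7.2 come from Cohn's theory of $n$-firs and the weak algorithm [Co2]. Adjoining idempotents generically is in the spirit of Bergman [Bg].

### 7.1. The starting ring

**Lemma 7.1.** $S$ embeds in a division algebra.

*Proof.* Give the free group $F$ on $x_1,\dots,x_m,y_2,\dots,y_m$ a bi-invariant total order. Renumber so that $x_2y_2$ is the largest of the elements $x_iy_i$ with $i\geq2$. Map $S$ to $k[F]$ by fixing these generators and sending
$$y_1\longmapsto-x_1^{-1}\sum_{i\ge2}x_iy_i.$$

The words with no factor $x_1y_1$ span $S$. The largest group element occurring in the image of such a word is obtained by replacing each $y_1$ with $x_1^{-1}x_2y_2$. The result is a reduced word from which the original word can be recovered. The images are therefore linearly independent, and the map is injective. Finally, $k[F]$ embeds in a Malcev–Neumann division algebra. ∎

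**Lemma 7.2.** $M_n(S)$ is a Baer ring.

*Proof.* We first note that
$$\sum u_ix_i+\sum v_iy_i=0\ \Longrightarrow\ u_i=0\text{ and }v_i=sx_i\text{ for all }i,\text{ with a single }s\in S.\tag{1}$$
Indeed, in the free algebra every element of the defining ideal has the form $\sum p_ix_i+\sum q_iy_i+s\sum x_iy_i$, with $p_i,q_i$ in that ideal. Comparing last letters gives (1).

Let $a=(a_1,\dots,a_r)$ be a row of nonzero homogeneous elements, with $r\le n$. Grade $S^r$ so that $a:S^r\to S$ preserves degrees.

*Claim.* If $b\ne0$ is a homogeneous element of $\ker a$ of least degree $N$, then some entry of $b$ is a nonzero scalar.

Suppose not. Write $b=\sum b_ix_i+\sum c_iy_i$, with $b_i,c_i\in S^r$ homogeneous of degree $N-1$. By (1), $ab_i=0$ and $ac_i=sx_i$ for some $s$. Minimality gives $b_i=0$.

The constant terms of the $c_i$ are $m$ vectors in $k^r$, and $r<m$. So some nontrivial combination $\sum\lambda_ic_i$, with $\lambda_i\in k$, has all its entries in $S_+$. Write it as $\sum g_ix_i+\sum h_iy_i$, with $g_i,h_i$ homogeneous of degree $N-2$. Applying $a$ and using (1) gives $ag_i=\lambda_is$ for all $i$. Hence $s=ag$ for some $g$ of degree $N-2$.

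Now $a(c_i-gx_i)=0$, so $c_i=gx_i$ by minimality. But then $b=g\sum x_iy_i=0$. This contradiction proves the claim.

Next let $a$ be any row of length $r\le n$. Choose $U\in GL_r(S)$ minimizing the sum of $1+\deg c$ over the nonzero entries $c$ of $aU$. These entries are right linearly independent. Otherwise their leading forms would be dependent, and by the claim one leading form would be a homogeneous right combination of the others. An elementary column operation would then lower the sum.

Thus, for $a\neq0$, the kernel of $a:S^r\to S$ is a direct summand with a basis of fewer than $r$ elements. Applying this at most $n$ times shows that the common kernel of any set of functionals on $S^n$ is a direct summand. So every right annihilator in $M_n(S)$ is generated by an idempotent. ∎

### 7.2. Adjoining a generic idempotent

The following lemma is the key step.

**Lemma 7.3.** Let $A\subseteq B$ be algebras, let $e\in B$ be idempotent, and put
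$$p=e+et(1-e)\in B*_kk[t].$$
Then $ep=p$, $pe=e$ and $p^2=p$. Every homomorphism $\varphi$ from $A$ to a Baer algebra $H$ extends to the subalgebra generated by $A$ and $p$.

*Proof.* The three identities are immediate. Define subspaces of $A$ by
$$I=\{a:(1-e)a=0\},\qquad J=\{a:ae=0\},\qquad C=\{a:(1-e)ae=0\}.$$
Let $\mathcal N$ be the ideal of $A*_kk[z]$ generated by
$$za-a\ \ (a\in I),\qquad az\ \ (a\in J),\qquad zaz-az\ \ (a\in C).\tag{2}$$
These elements vanish at $z=p$. We show that $\mathcal N$ is the whole kernel of evaluation at $p$.

The component of degree $r$ in $A*_kk[z]$ is $A^{\otimes(r+1)}$, and likewise for $B*_kk[t]$. Suppose $f(p)=0$, where $f$ has degree $r\ge1$ and top component $f_r$. The component of $f(p)$ of degree $r$ in $t$ is the image of $f_r$ under
$$a_0\otimes\dots\otimes a_r\longmapsto a_0e\otimes(1-e)a_1e\otimes\dots\otimes(1-e)a_{r-1}e\otimes(1-e)a_r.$$
This map is a tensor product of linear maps over a field. Its kernel is therefore spanned by the monomials $a_0za_1\cdots za_r$ in which $a_0\in J$, or $a_r\in I$, or some intermediate $a_i$ lies in $C$.

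By (2), each such monomial is congruent modulo $\mathcal N$ to an element of smaller degree. By induction, $f$ is congruent to an element of $A$. That element is zero because $A\subseteq B$. Hence $f\in\mathcal N$.

It remains to solve the relations (2) in $H$. The left annihilator of $\varphi(I)$ is $H(1-\epsilon)$ for an idempotent $\epsilon$.

* If $a\in I$, then $\epsilon\varphi(a)=\varphi(a)$.
* If $a\in J$, then $aI=0$. Hence $\varphi(a)\epsilon=0$.
* If $a\in C$, then $aI\subseteq I$. So $(1-\epsilon)\varphi(a)$ annihilates $\varphi(I)$, and $(1-\epsilon)\varphi(a)\epsilon=0$.

Thus $p\mapsto\epsilon$ defines the required extension. ∎

### 7.3. The construction

A *triple* $(R,D,\varphi)$ consists of a division algebra $D$, a subalgebra $R\subseteq D$, and a homomorphism $\varphi:R\to S$. By Lemma 7.1 there is a triple $(S,D_0,\mathrm{id})$.

Given a triple and an idempotent $e\in M_n(D)$, we enlarge the triple as follows. The free $D$-ring $D*_kk\langle t_{ij}:1\le i,j\le n\rangle$ is a fir and embeds in a division algebra $D'$ [Co1, §5.4]. Comparing universal properties gives
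$$M_n(D)*_kk[t]\cong M_n\big(D*_kk\langle t_{ij}\rangle\big)\subseteq M_n(D'),\qquad t\mapsto(t_{ij}).$$

Apply Lemma 7.3 with $A=M_n(R)$, $B=M_n(D)$ and $H=M_n(S)$, which is Baer by Lemma 7.2. The algebra generated by $A$ and $p$ contains the matrix units. It is therefore $M_n(R')$ for a subalgebra $R'$ with $R\subseteq R'\subseteq D'$. The extended homomorphism fixes the matrix units, so it is induced by a homomorphism $\varphi':R'\to S$ extending $\varphi$.

We have obtained a larger triple $(R',D',\varphi')$ with an idempotent $p\in M_n(R')$ such that $ep=p$ and $pe=e$.

The union of a chain of triples is a triple. By transfinite recursion we can treat every idempotent of $M_n(D_0)$. Repeat this whole process countably many times and take the union. The result is a triple $(R,D,\varphi)$ with $S\subseteq R$ and $\varphi|_S=\mathrm{id}$, in which
$$\text{every right subspace of }D^n\text{ is }pD^n\text{ for an idempotent }p\in M_n(R).\tag{3}$$

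Let $q\in D$, and apply (3) to the line through $(1,q,0,\dots,0)^{\mathsf T}$. A nonzero column of $p$ gives an element $0\ne u\in R$ with $qu\in R$. So $R$ is a right Ore domain with division ring of fractions $D$.

If $R^n/K$ is nonsingular, then (3) gives $K=R^n\cap KD=pR^n$ for some idempotent $p$. Hence every $n$-generated nonsingular right module is projective.

Every left subspace of rows of length $n$ is the annihilator of some $pD^n$, and so it is the row space of $1-p$. Thus (3) and its consequences hold on the left as well.

Finally, let $x$ be the row $(x_1,\dots,x_m)$ and $y$ the column $(y_1,\dots,y_m)^{\mathsf T}$, so that $xy=0$. Suppose the right ideal $\sum x_iR$ is projective. Then the kernel of $x:R^m\to R$ is a summand, so some $w\in M_m(R)$ satisfies
$$xw=0,\qquad wy=y.$$
Apply $\varphi$, and let $w_0\in M_m(k)$ be the constant term of $\varphi(w)$. Taking components of degree one gives $xw_0=0$ and $w_0y=y$. The $x_i$ are linearly independent over $k$, so $w_0=0$. Then $y=0$, a contradiction. ∎

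## 8. Proof of Theorem E

Let $R$ satisfy (A1)–(A7). We use the following results of Berberian and Vaš, collected in [V2, §1] and [V3, §6].

* $R$ is a $*$-subring of a regular Baer $*$-ring $Q$, which is its classical ring of quotients and again satisfies (A1)–(A7). In particular, each sum $\sum a_i^*a_i$ in $Q$ has a self-adjoint square root.
* Every $M_n(R)$ is a Rickart $*$-ring. Hence the involution is positive definite on $R$ and, by clearing denominators, on $Q$. Thus $M_n(Q)$ is $*$-regular.
* All projections and partial isometries of $M_n(Q)$ lie in $M_n(R)$ [Be, §56, Proposition 3].

Handelman [H] passed $*$-equivalence of left and right projections to matrix rings under restrictions on the type. Ara [A] characterized the $*$-regular rings whose matrix rings have this property. The argument below is the Gram–Schmidt argument behind Ara's criterion; I claim only its application to (A8).

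*Claim.* If $p,q\in M_n(Q)$ are projections with $pQ^n\cong qQ^n$, then $p$ and $q$ are $*$-equivalent.

For a column $u\in Q^n$, write $u^*u=h^2$ with $h=h^*$. Let $e$ be the projection with $hQ=eQ$. Then $h$ has a self-adjoint inverse $g$ in $eQe$. By positive definiteness, the right annihilator of $u$ is $(1-e)Q$, so this annihilator determines $e$. The column $w=ug$ satisfies $w^*w=e$, and $ww^*$ is the projection onto $uQ$.

We now induct on the number of generators of $pQ^n$, the case of no generators being trivial. Let $u$ be one of the generators, and let $u'$ be its image under an isomorphism onto $qQ^n$. The two columns have the same right annihilator. So the corresponding columns $w,w'$ satisfy $w^*w=w'^*w'=e$. Consequently $w'w^*$ is a partial isometry from $p_1=ww^*\le p$ to $q_1=w'w'^*\le q$.

The ranges of $p-p_1$ and $q-q_1$ are both isomorphic to $pQ^n/uQ$, which has one generator fewer. These two projections are $*$-equivalent by induction. Adding the two partial isometries proves the claim.

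For arbitrary projections $p,q\in M_n(Q)$, put $P=pQ^n$ and $P'=qQ^n$. Then
$$(p-p\wedge q)Q^n\cong P/(P\cap P')\cong(P+P')/P'\cong(p\vee q-q)Q^n.$$
By the claim, $p-p\wedge q$ and $p\vee q-q$ are $*$-equivalent in $M_n(Q)$. The rings $M_n(Q)$ and $M_n(R)$ have the same projection lattice and the same partial isometries, so (A8) holds. ∎

Consequently [V3, Corollary 6.4(2)], which gives the dimension for $*$-equivalence, holds under (A1)–(A7) alone.
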